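\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Dqc}{\mathsf{D}_{qc}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
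\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\pr}{\mathsf{pr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Semiorthogonal decompositions of the scheme of lines]
{Scheme of lines on a family of quadric surfaces:\\ classification of semiorthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the relative scheme of lines of a flat family of quadric surfaces over a base $Y$, with connected discriminant double covering $X$. For a generic family over a smooth threefold, Kuznetsov constructed a semiorthogonal decomposition of the derived category of $M$. We extend it to an arbitrary base and arbitrary degenerations, and we prove that every $Y$-linear semiorthogonal decomposition is obtained from it by mutating and merging terms. In particular, a term supported over a connected component of the locus of reducible or nonreduced quadrics exists exactly when the two planes can be distinguished along that component. If $Y$ is a projective threefold, the family is generic and $\omega_X$ is globally generated, the classification covers all semiorthogonal decompositions, with no linearity assumption.
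\end{abstract}

\maketitle

\section{Introduction}

This paper determines all the ways in which the derived category of the scheme of lines on a family of quadric surfaces can be decomposed over the base.

Let $Y$ be a separated noetherian scheme over $\CC$, let $\cV$ be a vector bundle of rank $4$ on $Y$, and let $Q\subset\PP_Y(\cV)$ be the flat family of quadrics given by a line subbundle $\cL\subset S^2\cV^\vee$. We write $D_r\subset Y$ for the locus of quadrics of corank at least $r$, $f\colon X\to Y$ for the discriminant double covering, and $\cB_0$ for the sheaf of even Clifford algebras. The scheme of lines $\rho\colon M\to Y$ is the zero locus in $\Gr_Y(2,\cV)$ of the section of $\cL^\vee\otimes S^2\cU^\vee$ induced by $Q$, where $\cU$ is the tautological subbundle. The map $\rho$ factors through a map $\mu\colon M\to X$. Zero loci and fibers are taken in the derived sense. If $Y$ is smooth and the zero locus has the expected dimension $\dim Y+1$, then $M$ is the usual relative Fano scheme.

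Kuznetsov \cite[Theorem 1.1]{K} considered the case where $Y$ is a smooth threefold, $Q$ is smooth, and $D_2$ consists of $N$ ordinary double points of $D_1$. The fiber of $M$ over each of these points is a union of two planes $\Sigma_i^\pm$, and he proved that
\begin{equation}\label{kuz}
\Db(M)=\langle \Db(X^+),\Db(Y,\cB_0),\cO_{\Sigma_1^+},\dots,\cO_{\Sigma_N^+}\rangle ,
\end{equation}
where $X^+$ is a small resolution of $X$. In \cite[\S6]{K} he asked what happens in higher dimensions, and named two difficulties: monodromy along $D_2$ can exchange the planes, and $D_3$ can be nonempty.

Later work has concentrated on the Clifford term. Xie \cite{Xie} and Cheng and Olander \cite{CO} identified it, under various hypotheses, with a twisted derived category. Shah \cite{Sh} embedded it into derived categories of relative orthogonal Grassmannians, under a rank condition which for lines on quadric surfaces means $D_2=\emptyset$. Our concern is the decomposition as a whole: its form for an arbitrary family, and its uniqueness.

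Call a connected component of $D_2$ \emph{split} if it does not meet $D_3$ and the \'etale double covering of it which parameterizes planes in the quadrics is trivial. Let $\Delta_1,\dots,\Delta_N$ be the split components. Over $\Delta_i$ the scheme of planes, that is, the zero locus of the quadratic form in $\Gr_Y(3,\cV)$, has two connected components $\Pi_i^+$ and $\Pi_i^-$. The signs are assigned arbitrarily. Here is our main result.

\begin{theorem}\label{main}
Let $Q\to Y$ be any flat family of quadric surfaces.
\begin{enumerate}
\item There is a $Y$-linear semiorthogonal decomposition with admissible terms
\begin{equation}\label{sod}
\Perf(M)=\langle \cR,\Perf(Y,\cB_0),\Perf(\Pi_1^+),\dots,\Perf(\Pi_N^+)\rangle .
\end{equation}
\item If $X$ is connected, then every $Y$-linear semiorthogonal decomposition of $\Perf(M)$ with nonzero terms is obtained from \eqref{sod} by a sequence of mutations followed by merging adjacent terms.
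\item Suppose that $Y$ and $M$ are smooth varieties and $\dim M=\dim Y+1$. Then $\Pi_i^+\cong\Delta_i$ is smooth of codimension $3$ in $Y$, and $\cR$ is a categorical resolution of $X$. If all components of $D_2$ are split, then $\cR\cong\Db(X^+)$ for a small resolution $X^+\to X$ in the category of algebraic spaces.
\end{enumerate}
\end{theorem}

The covering $X$ is connected as soon as $Y$ is connected and one of the quadrics is singular. In the setting of \cite{K}, parts (1) and (3) give back \eqref{kuz}. The substance of the theorem is part (2), which is new in that setting as well. It implies that no term of \eqref{sod} can be decomposed further over $Y$. It also implies that the Jordan--H\"older property, which fails in general \cite{K13}, holds for $Y$-linear decompositions of $\Perf(M)$. Finally, it shows that both difficulties named in \cite{K} are real obstructions: a component of $D_2$ which is not split supports no term of any $Y$-linear decomposition.

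When $X$ has enough canonical forms, linearity is automatic.

\begin{theorem}\label{abs}
In the setting of \eqref{kuz}, assume that $Y$ is projective, $X$ is connected and $\omega_X$ is globally generated. Then every semiorthogonal decomposition of $\Db(M)$ with nonzero terms is obtained from \eqref{kuz} by mutations followed by merging adjacent terms.
\end{theorem}

The closest earlier results of this kind concern surfaces. Pirozhkov \cite{Pi} classified the admissible subcategories on $\PP^2$ and those supported on a $(-1)$-curve. Elagin \cite[Theorem 4.4]{El} proved that the main component of a relatively minimal conic bundle over a curve is indecomposable. From \cite{Pi} we take the idea of studying an admissible subcategory through the autoequivalence which it induces, by a result of Addington \cite{Ad}, on an anticanonical divisor. Our rigidity lemmas are versions of results of Kawatani and Okawa \cite{KO} and of Belmans, Okawa and Ricolfi \cite{BOR}. The weight estimates in Section~\ref{s-two} are of the kind used in \cite{HL}. The idea of shortening a complex on a flopping contraction by mutations, used in Section~\ref{s-three}, comes from Hara and Wemyss \cite{HW}; see also Shimpi \cite{Shi}.

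The paper is organized as follows. Sections~\ref{s-fam} and~\ref{s-cl} reduce the classification to formal versal families and treat quadrics of corank at most~$1$. Corank~$2$ is treated in Section~\ref{s-two} by means of a torus action. In Section~\ref{s-three} we show that near a quadric of corank~$3$ only the evident decompositions exist. Section~\ref{s-glob} contains the proofs of both theorems, and Section~\ref{s-end} some examples and questions.

\section{Decompositions in families}\label{s-fam}

All functors are derived. A \emph{factor} of $\Perf(M)$ is the first term $\cA$ of a $Y$-linear semiorthogonal decomposition $\Perf(M)=\langle\cA,{}^\perp\cA\rangle$. Linear decompositions can be pulled back along any morphism $Y'\to Y$, compatibly with the projection functors (\cite{K11}, \cite[\S3]{Pe}), and they satisfy descent for smooth coverings \cite{AE}. A perfect complex which vanishes on all geometric fibers is zero. Hence membership in $\cA$ can be tested on geometric fibers, and $\cA$ is determined by its fibers $\cA_y\subset\Perf(M_y)$. By relative Serre duality,
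\begin{equation}\label{serre}
\cA^\perp={}^\perp\cA\otimes\omega_{M/Y}
\end{equation}
for any $Y$-linear subcategory $\cA$, and for any class of objects if $Y$ is affine. In particular, both orthogonals of an admissible linear subcategory are admissible.

The first lemma applies equally to a $\PP^1$-fibration in place of $\rho$.

\begin{lemma}\label{rigid}
\textup{(1)} The set of points of $Y$ over which two factors have the same fiber is open.

\textup{(2)} A connected algebraic group acting on $M$ over $Y$ preserves every linear decomposition, and the decomposition lifts to the equivariant category.
\end{lemma}

\begin{proof}
(1) We may assume that $Y$ is affine. Let $G$ be a classical generator of $\Perf(M)$. Then $\cA_y\subset\cA'_y$ if and only if the perfect complex $\pr_{{}^\perp\cA'}\pr_\cA(G)$ vanishes on $M_y$. Its support has closed image in $Y$.

(2) Let $H$ be the group. Compare the pullbacks of the decomposition to $H\times M$ under the action and under the projection. By (1), over each geometric point of $Y$ they agree on an open subgroup, so they agree everywhere. The last claim follows by descent.
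\end{proof}

In the rest of this section $Y=\Spec R$, where $R$ is a power series ring over an algebraically closed field $\kk\supset\CC$, and $M$ is a regular scheme. Linearity is then automatic.

\begin{lemma}\label{lift}
Every factor of $\Db(M)$ is admissible. Restriction to the closed fiber $j\colon M_0\to M$ is a bijection between factors of $\Db(M)$ and factors of $\Perf(M_0)$.
\end{lemma}

\begin{proof}
An object $E\in\Dqc(M)$ is perfect if $\RHom(G,E)$ is a perfect $R$-module for all perfect $G$. Indeed, Beilinson's resolution shows that its pushforward to a projective space over $R$ is bounded and coherent, and $M$ is regular.

Let $\cA$ be a factor, and let $r$ be right adjoint to the inclusion of the localizing subcategory of $\Dqc(M)$ generated by $\cA$. Then $\RHom(G,rE)=\RHom(\pr_\cA G,E)$. So $r$ preserves perfect complexes, and $\cA$ is admissible.

Injectivity follows from Lemma~\ref{rigid}. For surjectivity, let $\Perf(M_0)=\langle\cA_0,\cA'_0\rangle$ and $E\in\Db(M)$. There is a triangle $E'\to E\to E''$ with $E'$ in the localizing subcategory generated by $j_*\cA'_0$ and $E''$ right orthogonal to it. The map $j$ is a base change of the regular embedding $\Spec\kk\to Y$. Hence $j^*j_*F$ is an iterated extension of shifts of $F$, and $j^!$ is a shift of $j^*$. It follows that $j^*E'\to j^*E\to j^*E''$ is the decomposition triangle of $j^*E$, so its terms are perfect.

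Apply derived completion along the maximal ideal of $R$ to the triangle. This changes neither $E$ nor the restrictions to $M_0$. For perfect $G$, the $R$-module $\RHom(G,\widehat{E'})$ is derived complete and its reduction to $\kk$ is perfect, so it is perfect. Thus $\widehat{E'}$ and $\widehat{E''}$ are perfect. The preimages of $\cA_0$ and $\cA'_0$ under $j^*$ therefore generate $\Db(M)$, and they are semiorthogonal by Nakayama's lemma.
\end{proof}

Let $i\colon Z\to M$ be a regular ample divisor with $\cO(-Z)\cong\omega_{M/Y}$. For a factor $\cA$, let $\gamma_\cA\colon\Db(Z)\to\cA$ be the right adjoint of $i^*|_\cA$, and put
$$
\T_\cA=\Cone(i^*\gamma_\cA\to\mathrm{id}).
$$

\begin{lemma}\label{twist}
\textup{(1)} The functor $\T_\cA$ is an autoequivalence of $\Db(Z)$. The same holds equivariantly if $\Gm$ acts on the pair $(M,Z)$ over $Y$.

\textup{(2)} If ${}^\perp\cA$ contains an object with support $M$, then the image of $\gamma_\cA$ has the same left and right orthogonals as $\cA$.
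\end{lemma}

\begin{proof}
(1) The restriction of a spherical functor to an admissible subcategory $\cA$ is spherical if the cotwist takes ${}^\perp\cA$ onto $\cA^\perp$; see \cite[\S4]{HS} and \cite[Proposition 2.1]{Ad}. The functor $i^*$ is spherical, and its cotwist is $-\otimes\cO(-Z)$ up to a shift. So the condition is \eqref{serre}.

(2) Let $E$ be left orthogonal to the image of $\gamma_\cA$, and put $E'=\pr_\cA E$. By adjunction $i^*E'=0$, so $E'$ has affine support. If $G\in{}^\perp\cA$ has support $M$, then $G^\vee\otimes E'$ has affine support and no cohomology. Hence $E'=0$, that is, $E\in{}^\perp\cA$. For right orthogonals use \eqref{serre}.
\end{proof}

\section{The standard factors}\label{s-cl}

Let $Y$ be arbitrary again. Put $\cS=\cV/\cU$ and $\cO(1)=\det\cU^\vee$. We use the following facts from \cite[3.1--3.6]{K}. The bundle $\cS$ is a $\cB_0$-module, and
\begin{equation}\label{facts}
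\rho_*\cO_M=f_*\cO_X,\qquad \rho_*\cS=\cB_1,\qquad \rho_*\cS^\vee=0,\qquad \rho_*(\cS^\vee\otimes\cS)=\cB_0,
\end{equation}
where $\cB_1$ is the odd part of the Clifford algebra. The functor $\Phi(F)=\cS\otimes_{\cB_0}\rho^*F$ is fully faithful, with right adjoint $\rho_*(\cS^\vee\otimes-)$. The proofs there use only the Koszul resolution of $\cO_M$. So they apply to the family of all nonzero quadratic forms, and by base change to every family. For the family of all nonzero forms $Q$ is smooth, so $\cB_0$ has finite homological dimension by \cite[Theorem 4.2]{K08}. Hence the right adjoint preserves perfect complexes, and this too is stable under base change.

Locally on $Y$ we have $\omega_{M/Y}\cong\cO(-1)$ and $\cS^\vee\cong\cS(-1)$, and a non-isotropic section of $\cV$ gives an exact sequence
\begin{equation}\label{euler}
0\to\cO\to\cS\to\cO(1)\to0 .
\end{equation}
Put
$$
\cC_{2m+1}=\Phi(\Perf(Y,\cB_0))\otimes\cO(m),\qquad \cC_{2m}=\cC_{2m+1}^\perp .
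$$
The categories $\cC_{2m+1}$ are right admissible and are permuted by dualization, so they are admissible. By \eqref{serre}, $\Perf(M)=\langle\cC_n,\cC_{n+1}\rangle$ for all $n$. We call $0$, $\cC_n$ and $\Perf(M)$ the \emph{standard} factors, and say that their \emph{types} are null, $n$ and full respectively.

\begin{lemma}\label{simple}
If $D_2=\emptyset$, then every factor is standard over each connected component of $X$.
\end{lemma}

\begin{proof}
Here $\mu$ is a $\PP^1$-fibration. On its fibers $\cO(1)$ has degree $2$, and $\cS$ restricts to $\cO_{\PP^1}(1)^{\oplus2}$ by \eqref{facts}. So $\cC_n$ restricts to $\langle\cO_{\PP^1}(n)\rangle$. These are all the nontrivial admissible subcategories of $\Db(\PP^1)$. Since $f$ is affine, a $Y$-linear decomposition is $X$-linear. It remains to apply Lemma~\ref{rigid}(1) to $\mu$.
\end{proof}

Near a geometric point of corank $r$ one can split off a nondegenerate form of rank $4-r$. So \'etale locally the family is a pullback of the family $q_1(z)-q_0(w)$, where $q_1$ is a fixed nondegenerate form in $4-r$ variables and $q_0$ runs through all forms in $r$ variables, and the point goes to $q_0=0$. We call this family the \emph{model} of corank $r$. Its base change to the ring of power series over $\kk$ in the coefficients of $q_0$ is the \emph{formal model}. In both cases $M$ is regular \cite[Proposition 2.1]{K}. By Lemma~\ref{lift}, factors on a geometric fiber correspond to factors on the formal model.

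\section{Quadrics of corank 2}\label{s-two}

Consider the model $z_1z_2-q_0(w_1,w_2)$. Its scheme of lines is toric. Take scalars $u,v$ and linear forms $\alpha,\beta$ in $w$, of degrees
$$
\deg u=(1,0),\quad \deg v=(0,1),\quad \deg\alpha=(1,-1),\quad \deg\beta=(-1,1).
$$
Then $M$ is the quotient by $\Gm^2$ of the set where each of the pairs $(u,v)$, $(u,\alpha)$, $(v,\beta)$ is nonzero. A point of this set corresponds to the form $q_0=\alpha\beta$ and the line
$$
uz_1=v\,\alpha(w),\qquad vz_2=u\,\beta(w).
$$
Indeed, no line on the quadric contains both coordinate points $e_{z_1}$, $e_{z_2}$. A line avoiding $e_{z_2}$ projects from this point to a line $uz_1=\alpha(w)$. The pairs $(z_2,q_0)$ for which $z_1z_2=q_0$ on the latter line are exactly the pairs $(u\beta,\alpha\beta)$. This gives the chart $v=1$, and the chart $u=1$ is symmetric.

We see that $\cS=\cO(1,0)\oplus\cO(0,1)$ and $\cO(1)=\cO(1,1)$. The central fiber consists of the planes $\Sigma^+=\{\beta=0\}$ and $\Sigma^-=\{\alpha=0\}$. They have normal bundles $\cO(-1)^{\oplus2}$ and meet transversally at a point $o$. The bundle $\cO(a,b)$ has degree $a$ on $\Sigma^+$ and degree $b$ on $\Sigma^-$. The sheaves $\cO_{\Sigma^\pm}(c)$ are exceptional, and the Koszul resolutions give
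\begin{gather}
\chi(\cO_{\Sigma^\epsilon}(c),\cO_{\Sigma^{\epsilon'}}(c'))=1\quad\text{for all }\epsilon,\epsilon',c,c',\label{chi}\\
\cO(a,b)\in\cO_{\Sigma^+}(c)^\perp\iff a\in\{c,c+1\}\iff\cO(a,b)\in{}^\perp\cO_{\Sigma^+}(c-1).\label{orth}
\end{gather}

We use the anticanonical divisor $Z=Z^+\sqcup Z^-$, where $Z^+=\{u=0\}$ and $Z^-=\{v=0\}$. These are the two small resolutions of $X$. Let $\Gm$ act on $M$ over $X$ so that $u$ has weight $1$ and $v,\alpha,\beta$ have weight $0$. The fixed locus is $Z\sqcup\{o\}$. We say that an equivariant complex $F$ on $M$ or on $Z$ has \emph{level} $n$ if $F|_{Z^+}$ is pure of weight $0$ and $F|_{Z^-}$ is pure of weight $n$. Zero restrictions are allowed. For $F$ on $M$, let $\wt(F)$ be the set of weights of $F|_o$. Thus $\cO(a,b)$ has level $a+b$, and $\wt(\cO(a,b))=\{a\}$.

The next two lemmas hold for both the model and the formal model. Intervals are intervals of integers.

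\begin{lemma}\label{weights}
\textup{(1)} If $F$ has level $-1$, then $\RG(M,F)=0$ if and only if $\wt(F)\subset[-2,1]$.

\textup{(2)} If $F$ has level $0$ and $\RG(M,F)$ is pure of weight $0$, then $\wt(F)\subset[-2,2]$.
\end{lemma}

\begin{proof}
Stratify $M$ by the open set $\{v\ne0,\alpha\ne0\}$, which is a line bundle over $Z^+$, the affine plane $\Sigma^-\setminus Z^-$, and the divisor $Z^-$. The fiber coordinate on the first stratum and the linear coordinates on the second have weight $1$. The normal bundles of the last two strata have weight $1$ at the fixed points.

Cohomology with supports in a regular subscheme $S$ of codimension $c$ with normal bundle $\cN$ has an exhaustive increasing filtration with quotients $\RG(S,F\otimes\det\cN\otimes S^j\cN)[-c]$, $j\ge0$. So if $F$ has level $n$, then by the graded Nakayama lemma the three strata contribute to $\RG(M,F)$ in weights
$$
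\ge0,\qquad \ge\min\wt(F)+2,\qquad \ge n+1 .
$$
In the same way the strata $\{u\ne0,\beta\ne0\}$, $\Sigma^+\setminus Z^+$ and $Z^+$ contribute in weights
$$
\le n,\qquad \le\max\wt(F)-2,\qquad \le-1 .
$$
If $\wt(F)=\emptyset$, the middle strata contribute nothing. Otherwise both middle bounds are attained, and the corresponding weight occurs in $\RG(M,F)$ whenever it lies strictly beyond the other two bounds. This gives (2) and the necessity in (1). If $n=-1$ and $\wt(F)\subset[-2,1]$, then all weights of $\RG(M,F)$ are both $\ge0$ and $\le-1$, so $\RG(M,F)=0$.
\end{proof}

For an interval $I$, let $\cW(n,I)$ be the thick subcategory generated by $\cO(a,n-a)$, $a\in I$. The Koszul resolution of $\Sigma^+$ shows that
\begin{equation}\label{inside}
\cO_{\Sigma^+}(c)\in\cW(n,[c,c+2])\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{windows}
If $\{|I|,|J|\}=\{2,3\}$ and $I-J=[-2,1]$, then
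$$
\Db(M)=\langle\cW(n,I),\cW(n+1,J)\rangle .
$$
Here $I-J$ is the set of differences. Moreover, $\cO(a,n-a)\in\cW(n,I)$ only for $a\in I$.
\end{lemma}

\begin{proof}
Semiorthogonality and the last claim follow from Lemma~\ref{weights}(1). After twisting and dualizing we may assume that $n=0$, $I=[-1,1]$, $J=[0,1]$. View line bundles as lattice points. By the Koszul complex of $(u,v)$, any three vertices of a unit square generate the fourth. So we obtain $(-1,0)$ and $(0,-1)$. By the Koszul complexes of $(u,v\alpha)$ and $(v,u\beta)$, three consecutive points of a row or a column generate all of it. So we obtain both axes, and then the whole lattice.
\end{proof}

\begin{proposition}\label{two}
The factors on the formal model of corank $2$ are:
\begin{itemize}
\item $0$ and $\langle\cO_{\Sigma^\pm}(c)\rangle$;
\item $\cW(n,I)$ with $|I|\in\{2,3\}$;
\item $\cO_{\Sigma^\pm}(c)^\perp$ and $\Db(M)$.
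\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{simple} a factor $\cA$ is standard over the punctured spectrum, so it has a type. Passing to the orthogonal, we may assume that the type is not full. Then Lemma~\ref{twist}(2) applies.

By Lemma~\ref{rigid}(2) the functors $\gamma_\cA$ and $\T_\cA$ lift to the equivariant categories. The equivariant category of $Z$ is the orthogonal sum of the blocks $(Z^\pm,m)$, consisting of complexes on $Z^\pm$ of weight $m$. Since $Z^\pm$ is connected, the blocks have no further orthogonal decomposition. So the autoequivalence $\T_\cA$ permutes them.

The permutation can be read on the generic fiber $\PP^1$ of $\mu$, where $Z$ cuts out the two fixed points. For the null type it is trivial. For type $n$, the functor $\gamma_\cA$ takes the skyscraper at either point to $\cO_{\PP^1}(n)$, so $\T_\cA$ exchanges $(Z^+,0)$ and $(Z^-,n)$.

\emph{Suppose that $\cA$ has type $n$.} Give each $F\in\Db(Z)$ its linearization of level $n$. The triangle $i^*\gamma_\cA F\to F\to\T_\cA F$ shows that $\gamma_\cA F$ has level $n$, and that $(\gamma_\cA F)|_{Z^+}\cong F$ if $F$ is supported on $Z^+$. Let $I_0$ be the union of the sets $\wt(\gamma_\cA F)$.

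We claim that $|I_0|\ge2$. If not, then after a twist $n=0$ and $I_0\subset\{0\}$. Take $E=\gamma_\cA(\cO(1,0)|_{Z^+})$. By Lemma~\ref{weights}(1), $E\otimes\cO(a,-1-a)$ has no cohomology for $a\in[-2,1]$. By \eqref{inside} the same is true of $E\otimes\cO_{\Sigma^+}(-2)$ and $E\otimes\cO_{\Sigma^+}(-1)$. Hence it is true of $E\otimes\cO_L(-1)$, where $L$ is the line $\Sigma^+\cap Z^+$. But $E\otimes\cO_L(-1)\cong\cO_L$, a contradiction.

The factor $\cA'={}^\perp\cA$ has type $n+1$. Define $J_0$ for it in the same way, so that $|J_0|\ge2$. Semiorthogonality and Lemma~\ref{weights}(1) give $I_0-J_0\subset[-2,1]$. Therefore there are intervals $I\supset I_0$ and $J\supset J_0$ as in Lemma~\ref{windows}. By Lemma~\ref{weights}(1) again, $\cW(n+1,J)$ is left orthogonal to the image of $\gamma_\cA$, and $\cW(n,I)$ is right orthogonal to the image of $\gamma_{\cA'}$. Lemma~\ref{twist}(2) now gives $\cW(n+1,J)\subset\cA'$ and $\cW(n,I)\subset\cA$. By Lemma~\ref{windows} both inclusions are equalities.

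\emph{Suppose that $\cA\ne0$ has null type.} Then $\gamma_\cA\neq0$ by Lemma~\ref{twist}(2). By symmetry we may assume that $E=\gamma_\cA F\ne0$ for some $F$ in the block $(Z^+,0)$. The object $i^*E$ lies in the same block. Thus $E$ has level $n$ for every $n$, and $\RHom(E,E)=\RHom(i^*E,F)$ is pure of weight~$0$. Lemma~\ref{weights}(2), applied to $E^\vee\otimes E$, gives $\wt(E)\subset[c,c+2]$ for some $c$. Then Lemma~\ref{weights}(1) gives
\begin{equation}\label{van}
\RG(M,E\otimes\cO(-c-1,0))=\RG(M,E\otimes\cO(-c-2,0))=0 .
\end{equation}
The support of $E$ is an invariant closed subset of the central fiber which misses $Z^-$. So it lies in $\Sigma^+$.

The map $\pi=(u:v\alpha)\colon M\to\PP^2_\kk$ restricts to an isomorphism on $\Sigma^+$. By \eqref{van}, $\pi_*E$ is a sum of shifts of $\cO(c)$. Hence $\pi_*\cH\cong\cO(c)^{\oplus m}$ for each cohomology sheaf $\cH$ of $E$. The equations $\beta/v$ of $\Sigma^+$ act by maps $\pi_*\cH\to(\pi_*\cH)(-1)$, which must vanish. So $\cH\cong\cO_{\Sigma^+}(c)^{\oplus m}$. It follows that $E$ is a sum of shifts of $\cO_{\Sigma^+}(c)$, and this sheaf lies in $\cA$.

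Its orthogonal in $\cA$ is again a factor of null type. If it were nonzero, it would contain some $\cO_{\Sigma^\pm}(c')$, contrary to \eqref{chi}.
\end{proof}

The three lines of the list correspond to the types null, $n$ and full, and all its members are defined on the model itself. For a factor on a geometric fiber of corank $2$, we call the corresponding entry of the list its \emph{label}. The label depends on the coordinates only through the choice of $\Sigma^+$, because $\cO(1,0)$ and $\cO(0,1)$ are the indecomposable summands of $\cS$. Exchanging the planes takes $\cW(n,I)$ to $\cW(n,n-I)$. For each $n$ exactly one interval $I$ with $|I|\in\{2,3\}$ satisfies $I=n-I$. So the labels preserved by the exchange are exactly the standard ones.

\begin{proposition}\label{glue}
Let $Q\to Y$ be any family with $X$ connected, and let $\cA$ be a factor whose geometric fibers over $D_3$ are standard. Then $\cA$ is admissible and has the same type at all points. It is standard away from $\bigcup\Delta_i$, and its label is constant along each $\Delta_i$.
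\end{proposition}

\begin{proof}
By Lemma~\ref{rigid}(1), $\cA$ is standard near each point where its fiber is standard. By the same lemma and Proposition~\ref{two}, in an \'etale neighborhood of a point of corank $2$ it is the pullback of a factor from the list. Together with Lemma~\ref{simple}, this shows that $\cA$ is locally admissible, hence admissible, and that its type is locally constant on $X$.

It also shows that the label is a locally constant function on the double covering of $D_2\setminus D_3$, and that the set of points with nonstandard fiber is open and closed in $D_2$. A connected component of this set misses $D_3$, and over each of its points the two planes give different labels. So its double covering is disconnected, and the component is split.
\end{proof}

\section{Quadrics of corank 3}\label{s-three}

We now show that the assumption on $D_3$ in Proposition~\ref{glue} always holds.

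Consider the formal model $z^2-q_0(w)$ on $\kk e_z\oplus K$, where $\dim K=3$. Its base is $\Spec R$ with $\dim R=6$. We have $\dim M=7$, and the reduced closed fiber is the plane $\Sigma=\Gr(2,K)$. Projection from $e_z$ gives a map $M\to\Sigma$, which on the model is a bundle of affine spaces.

Fix $0\ne e\in K$. Let $L\subset\Sigma$ be the line of subspaces containing $e$, and let $i\colon Z\to M$ be its preimage. This is a regular divisor in $|\cO(1)|$, finite over $L\times\Spec R$. Let $H\subset\GL(K)$ be the stabilizer of $\kk e$. Its elements act on $R$, $M$ and $Z$, and its orbits in $\Sigma$ are $L$ and $\Sigma\setminus L$. They preserve every factor $\cA$, by Lemma~\ref{lift} and Lemma~\ref{rigid}(2) applied to the closed fiber. So $\gamma_\cA$ and $\T_\cA^{\pm1}$ preserve the class of \emph{invariant} objects, meaning those isomorphic to all their $H$-translates.

We will compare the closed point with the generic point $s$ of the locus $\{e\in\ker q_0\}$. The quadric $Q_s$ has corank $1$ and vertex $e$, so the whole conic of its lines lies in $Z$. Let $Z'$ be the base change of $Z$ to the completed strict henselization of $R$ at $s$. Its reduced closed fiber $C\cong\PP^1$ is this conic. The functors $\T_\cA$ commute with this base change.

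Put $P_{2m}=\cO_Z(m)$ and $P_{2m+1}=\cS(m)|_Z$, so that $P_n^\vee\cong P_{-n}$.

\begin{lemma}\label{tilt}
The bundles $P_n\oplus P_{n+1}$ are tilting, and there are exact sequences
\begin{equation}\label{exch}
0\to P_n\to P_{n+1}^{\oplus c_n}\to P_{n+2}\to0 .
\end{equation}
Each $P_n$ is indecomposable. Its pullback to $Z'$ is a sum of copies of a line bundle of degree $n$ on $C$.
\end{lemma}

\begin{proof}
Let $F$ be one of $\cO$, $\cS$, $\cS^\vee$, $\cS^\vee\otimes\cS$. By \eqref{facts}, $\RG(M,F)$ is a free module in degree $0$, and $\RG(M,F(-1))\cong\RG(M,F^\vee)^\vee[-1]$ is a free module in degree $1$. So $\RG(Z,F)$ is a free module in degree $0$. The bundles $\cO_Z$ and $\cO_Z(1)$ generate $\Db(Z)$, since $Z\to L$ is affine. In view of \eqref{euler}, this proves the first claim.

For even $n$ the sequence \eqref{exch} is a twist of \eqref{euler}. For odd $n$, choose a complement $K'$ to $\kk e$ in $K$. On $Z$ the bundle $\cS$ is generated by $\kk e_z\oplus K'$. Dualizing, we get $0\to P_{-1}\to\cO_Z^{\oplus3}\to P_2\to0$. Pull this sequence back along $P_1\to P_2$. Since $H^1(\cO_Z)=0$, the result is $0\to P_{-1}\to\cO_Z^{\oplus4}\to P_1\to0$.

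After the base change at $s$, the scheme $M$ is a projective line over a local ring and $\cS\cong\cO_{\PP^1}(1)^{\oplus2}$. This gives the last claim. The conic over $s$ specializes in $Z$ to the double line $2L$, so every line bundle on $Z$ has even degree on $C$. Hence $P_1$ has no summand of rank $1$.
\end{proof}

The algebra $\cB_0$ is free over $R$, and $\cB_0\otimes_R\kk\cong\Lambda^\bullet K$. So it is local, and each perfect $\cB_0$-module $F$ has a minimal free resolution. We note that
\begin{equation}\label{range}
\text{the extreme degrees of this resolution are those of the cohomology of }F\otimes_R\kk .
\end{equation}
Indeed, after reduction the image of the last differential lies in the radical, and the kernel of the first one contains the elements annihilated by the radical.

\begin{lemma}\label{tau}
The autoequivalence $\tau=\T_{\cC_1}[-1]$ satisfies $\tau(P_1)\cong P_1$ and $\tau(P_2)\cong P_0$.
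\end{lemma}

\begin{proof}
We have $\cO_M\in\cC_1^\perp$ and $i_*P_2=\Cone(\cO\to\cO(1))$. So \eqref{euler} gives $\gamma_{\cC_1}P_2=\cS$, and the counit is the surjection $P_1\to P_2$ with kernel $P_0$.

Next, $\gamma_{\cC_1}P_1=\Phi(\RHom(P_1,P_1))$. By the previous proof $\RHom(P_1,P_1)$ is $R$-free of rank $16$, so by \eqref{range} it is $\cB_0$-free of rank $2$. The counit $P_1^{\oplus2}\to P_1$ is a split surjection, because $P_1\in i^*\cC_1$. Its kernel is $P_1$ by the Krull--Schmidt theorem.
\end{proof}

The key step is the following rigidity property.

\begin{proposition}\label{key}
Let $G\in\Db(Z)$ be an invariant object with $\Ext^{>0}(G,G)=0$. If $G$ and $P_0\oplus P_1$ have isomorphic pullbacks to $Z'$, then $G\cong P_0\oplus P_1$.
\end{proposition}

\begin{proof}
A \emph{chain} is a sequence $A_n=g(P_n)$, where $g$ belongs to the group generated by $\tau$ and $-\otimes\cO(1)$. Its \emph{edges} are the pairs $(A_n,A_{n+1})$. By Lemma~\ref{tau}, every edge of a chain occurs in another chain with its two objects in the opposite order.

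The following definitions make sense both over $Z$ and over $Z'$. Write $\add A$ for the class of summands of finite sums of copies of $A$. By Lemma~\ref{tilt}, each $\add A_n$ has a single indecomposable object, and these are different for different $n$. Since $A_n\oplus A_{n+1}$ is tilting, $G$ is represented by a minimal complex with terms in $\add(A_n\oplus A_{n+1})$. Let $a_n\le b_n$ be its extreme degrees. We call $\ell=b_n-a_n$ the \emph{length} of the edge.

If $\ell>0$, the first and last terms have no common summand, since such a summand would give a nonzero class in $\Ext^\ell(G,G)$. So either the first term is in $\add A_n$ and the last in $\add A_{n+1}$, or the other way round. We call the edge \emph{rising} in the first case and \emph{falling} in the second. Reversing the order of an edge exchanges the two cases.

\emph{Step 1. We have $b_{n+1}=b_n+1$ if the last term for the $n$-th edge has a summand in $\add A_n$, and $b_{n+1}=b_n$ otherwise. Likewise $a_{n-1}=a_n-1$ if the first term has a summand in $\add A_{n+1}$, and $a_{n-1}=a_n$ otherwise.}

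In this step and the next we replace $G$ by $g^{-1}G$ and assume that $A_n=P_n$. The claims about $a_n$ follow from those about $b_n$ by dualization. The number $b=b_n$ is the top degree of $\Ext^\bullet(P_n\oplus P_{n+1},G)$. By \eqref{exch} we have $\Ext^{>b+1}(P_{n+2},G)=0$, and $\Ext^{b+1}(P_{n+2},G)$ is the cokernel of
$$
\Ext^b(P_{n+1}^{\oplus c_n},G)\to\Ext^b(P_n,G).
$$
Classes on the right are represented by maps from $P_n$ to the last term $G^b$. If $G^b$ has a summand in $\add P_n$, a map which is not in the radical gives a nonzero element of the cokernel. Otherwise $G^b\in\add P_{n+1}$. Then every map $P_n\to G^b$ extends to $P_{n+1}^{\oplus c_n}$, because $\Ext^1(P_{n+2},P_{n+1})=0$. So the cokernel vanishes, while $\Ext^b(P_{n+1},G)\ne0$.

\emph{Step 2. Each of the sequences $a_n$, $b_n$ jumps at most once. Over $Z$ it jumps exactly once.}

Let $\cH$ be the top cohomology sheaf of $G$, in degree $d$. Then $b_n=d$ for $n\ll0$ by Serre's theorems. The fibers have dimension at most $1$, so $b_n\le d+1$ for all $n$. Over $Z$ the support of $\cH$ is invariant, so it contains $L$. Hence $H^1(Z,\cH(-m))\ne0$ for $m\gg0$, and $b_n=d+1$ for $n\gg0$.

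The two steps have the following consequences.
\begin{itemize}
\item[(a)] Suppose that an edge of length $\ell$ is falling, or that $G$ is the sum of its two objects (so $\ell=0$). Then both jumps are adjacent to this edge. So all other edges of the chain have length $\ell+1$ and are rising.
\item[(b)] Over $Z$ every chain has an edge which is falling or has length $0$, namely the one after which $b_n$ jumps.
\end{itemize}

\emph{Step 3.} We first work over $Z$, starting with the edge $\varepsilon_0$ formed by $P_0$ and $P_1$. If $\varepsilon_{j-1}$ has positive length, choose a chain $\Lambda_j$ in which it is rising. By (a) and (b), $\Lambda_j$ has a shorter edge $\varepsilon_j$ which is falling or has length $0$. The process stops at an edge $\varepsilon_r$ of length $0$. For $0<j<r$ the edge $\varepsilon_j$ has opposite orders in $\Lambda_j$ and $\Lambda_{j+1}$.

Now follow the same edges over $Z'$. There $G$ is the sum of the two objects of $\varepsilon_0$. If $r\ge1$, then by (a) the edge $\varepsilon_1$ has length $1$ and is rising in $\Lambda_1$. If $r\geq2$, it is therefore falling in $\Lambda_2$. Continuing with (a), we find that $\varepsilon_j$ has length $j$ over $Z'$ for all $j\le r$. But $\varepsilon_r$ has length $0$ over $Z$, hence also over $Z'$. So $r=0$, and $G$ is a shift of an object of $\add(P_0\oplus P_1)$. The shift and the multiplicities are read off on $Z'$.
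\end{proof}

\begin{proposition}\label{three}
Every factor on the formal model of corank $3$ is standard.
\end{proposition}

\begin{proof}
Over the punctured spectrum $X$ is connected and $D_3=\emptyset$. The scheme of planes $z=\lambda(w)$, $q_0=\lambda^2$, $\lambda\ne0$, is connected, so there are no split components. By Proposition~\ref{glue}, a factor $\cA$ agrees away from $\Sigma$ with a standard factor $\cA'$. After passing to the orthogonal and twisting, we may assume that $\cA'=0$ or $\cA'=\cC_1$.

Proposition~\ref{key} applies to $\T_{\cA'}^{-1}\T_\cA(P_0\oplus P_1)$. Comparing the indecomposable summands on $Z'$, we get
$$
\T_\cA(P_n)\cong\T_{\cA'}(P_n),\qquad n=0,1 .
$$

Let $\cA'=0$. The natural map $P_n\to\T_\cA(P_n)\cong P_n$ is an isomorphism away from $L$. As $L$ has codimension $5$ in $Z$, it is an isomorphism everywhere. So $i^*\gamma_\cA P_n=0$, and by adjunction $\RHom(\gamma_\cA P_n,\gamma_\cA P_n)=0$. Thus $\gamma_\cA=0$, and $\cA=0$ by Lemma~\ref{twist}(2).

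Let $\cA'=\cC_1$, and put $E=\gamma_\cA P_1\in\cA$. By Lemma~\ref{tau}, $\T_\cA(P_1)\cong P_1[1]$. So $i^*E$ is a vector bundle of rank $4$. The closed set on which $E$ is not a vector bundle is $H$-invariant and misses $L$. Therefore it misses $\Sigma$, and it is empty.

Put $F=\RHom(\cS,E)$. This complex lives in degrees $\le2$, and its $R$-dual $\RHom(E,\cS(-1))[1]$ lives in degrees $\le1$. By \eqref{range}, its minimal resolution over $\cB_0$ lies in degrees $[-1,2]$. So the cone of the counit $\Phi(F)\to E$ has Tor-amplitude in $[-2,1]$. This cone is supported on $\Sigma$, which has codimension $5$. On a regular scheme, each component of the support of a complex with this Tor-amplitude has codimension at most $3$. Hence the cone is zero.

Thus $E$ is represented by a complex of sums of copies of $\cS$ whose differentials have entries in the radical of $\cB_0$. The radical acts nilpotently on the fiber of $\cS$ at a closed point. So, as in \eqref{range}, both extreme terms contribute to the fiber of $E$. Since $E$ is a vector bundle, the complex has one term, and $\cS\in\cA$. Therefore $\cC_1\subset\cA$. The orthogonal of $\cC_1$ in $\cA$ has null type, so it is zero by the first case.
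\end{proof}

\section{The derived category of $M$}\label{s-glob}

Let $Q\to Y$ be any family. For a split component $\Delta_i$ and a sign $\epsilon$, let $p\colon\Sigma_i^\epsilon\to\Pi_i^\epsilon$ be the $\PP^2$-bundle of lines in the planes, and let $j\colon\Sigma_i^\epsilon\to M$ be the natural map. Consider the functor
$$
\Perf(\Pi_i^\epsilon)\to\Perf(M),\qquad F\mapsto j_*p^*F\otimes\cO(c).
$$
On the model of corank $2$ the scheme of planes consists of two reduced points, as one sees by substituting a linear form in $z_1,w$ for $z_2$, and symmetrically. So \'etale locally this functor is a base change of the embedding defined by the exceptional sheaf $\cO_{\Sigma^\epsilon}(c)$. Hence it is fully faithful, and its image $\cE_i^\epsilon(c)$ is admissible. For different $i$ these categories have disjoint supports, so they are completely orthogonal.

\begin{proof}[Proof of Theorem~\ref{main}]
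(1) By \eqref{orth} we have $\cC_1\subset\cE_i^+(0)^\perp$. We obtain \eqref{sod} by defining $\cR$ as the right orthogonal of $\langle\cC_1,\cE_1^+(0),\dots,\cE_N^+(0)\rangle$.

(2) By Propositions~\ref{glue} and~\ref{three}, every factor is admissible and is determined by its type and its labels along the $\Delta_i$. In particular, all terms of a $Y$-linear decomposition are admissible, so they are factors.

Call a decomposition \emph{normal} if it has the form
$$
\langle\cD_n,\cD_{n+1},\cE_1^{\epsilon_1}(c_1),\dots,\cE_N^{\epsilon_N}(c_N)\rangle ,
$$
where $\cD_m$ has type $m$. For instance, \eqref{sod} is normal. If $\epsilon_i=+$, then by \eqref{orth} the label of $\cD_m$ along $\Delta_i$ is $\cW(m,[c_i,c_i+1])$. The case $\epsilon_i=-$ is symmetric. So a normal decomposition is determined by the parameters $n$, $\epsilon_i$, $c_i$. Mutations change them as follows.
\begin{itemize}
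\item Mutating the first two terms replaces $n$ by $n\pm1$.
\item Mutate $\cE_i^{\epsilon_i}(c_i)$ to the far left, where by \eqref{serre} it becomes $\cE_i^{\epsilon_i}(c_i-1)$. Then mutate $\cD_n$ and $\cD_{n+1}$ to the left through it. This lowers $c_i$ by $1$ and keeps the other parameters. The reverse procedure raises $c_i$ by $1$.
\item Mutate $\cE_i^{\epsilon_i}(c_i)$ to the left through $\cD_{n+1}$ only. The result is a nonzero factor supported over $\Delta_i$. It has null type, so it equals $\cE_i^{\epsilon'}(c')$ for some $\epsilon',c'$. If $\epsilon'=\epsilon_i$, then by \eqref{orth} its orthogonality to $\cD_n$ gives $c'=c_i$, while its orthogonality to $\cD_{n+1}$ gives $c'=c_i-1$. So $\epsilon'=-\epsilon_i$. Mutating $\cD_{n+1}$ to the left through it, we get a normal decomposition in which $\epsilon_i$ is reversed and only $c_i$ may also have changed.
\end{itemize}
Thus all values of the parameters occur, and every normal decomposition is a mutation of \eqref{sod}.

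Now take any $Y$-linear decomposition. At a point of $\Delta_i$, one of its terms contains a sheaf $\cO_{\Sigma^\pm}(c)$. This is clear if some term is nonzero of null type there, or is the whole category. Otherwise, by Proposition~\ref{two}, the nonzero terms form a pair as in Lemma~\ref{windows}, and \eqref{inside} applies. Labels are constant along $\Delta_i$, so this term contains some $\cE_i^{\epsilon_i}(c_i)$.

Refine the decomposition by splitting off these $N$ categories, and mutate the other terms to the left through them. By \eqref{chi}, a factor of null type which is right orthogonal to all of them has zero labels, so it vanishes. The other nonzero terms are therefore either two factors of types $n$ and $n+1$, or a single factor of full type. In the first case the decomposition is normal. In the second case it is a normal decomposition with the first two terms merged; we separate them and transport this refinement back along the mutation functors. In both cases the original decomposition has a refinement which is a mutation of \eqref{sod}.

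(3) By \cite[Proposition 2.1]{K}, smoothness of $M$ implies that near a point of corank $2$ the map from $Y$ to the base of the model is smooth. This gives the claim about $\Pi_i^+$. By \eqref{facts} and \eqref{orth}, the functor $\mu^*\colon\Perf(X)\to\Db(M)$ is fully faithful and takes values in the admissible subcategory $\cR$. So $\cR$, with the functors $\mu^*$ and $\mu_*$, is a categorical resolution of $X$.

Suppose that all components of $D_2$ are split, and let $\xi\colon\widetilde M\to M$ be the blowup of $\bigsqcup\Sigma_i^+$. On the model, $\widetilde M$ maps to exactly one of the two small resolutions of $X$, namely to $\{(\alpha,\beta):\beta\ne0\}/\Gm$. The pullbacks of this resolution therefore glue to a smooth algebraic space $X^+$, with a morphism $\psi\colon\widetilde M\to X^+$. The statement that $\xi_*\psi^*$ is an equivalence from $\Db(X^+)$ onto $\cR$ is \'etale local on $Y$ and is stable under smooth base change. Away from $D_2$ it is clear, and on the model it is \cite[Theorem 1.1]{K}.
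\end{proof}

The next proof extends an argument of Kawatani and Okawa \cite{KO}. They use sections of the canonical bundle. Since $M$ has none, we use $H^1(M,\omega_M)$ and $H^0(M,\Omega^3_M)$ instead.

\begin{proof}[Proof of Theorem~\ref{abs}]
By Theorem~\ref{main} it is enough to show that every decomposition $\Db(M)=\langle\cA,\cA'\rangle$ is $Y$-linear. For a closed point $p\in M$, consider the triangle
$$
A'_p\to\cO_p\to A_p\xrightarrow{\ \delta\ }A'_p[1],\qquad A_p\in\cA,\quad A'_p\in\cA' .
$$
By Serre duality $\Ext^\bullet(A_p,A'_p\otimes\omega_M)=0$. Since $\delta$ is an isomorphism away from $p$, every morphism $A'_p\to A'_p\otimes\omega_M[1]$ vanishes on $M\setminus\{p\}$.

Let $x\in X\setminus f^{-1}(D_2)$ be a closed point such that $C=\mu^{-1}(x)\cong\PP^1$ does not contain $p$. Choose $\sigma\in H^0(X,\omega_X)$ with $\sigma(x)\ne0$. It gives two such morphisms.
\begin{itemize}
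\item By duality $\mu_*\omega_M\cong\omega_X[-1]$. So $\sigma$ defines a class in $H^1(M,\omega_M)$, which restricts to a generator $\eta$ of $H^1(C,\omega_C)$. Tensor this class with $A'_p$.
\item The form $\mu^*\sigma$ is defined outside a subset of codimension $2$. So it extends to a section of $\Omega^3_M\cong T_M\otimes\omega_M$, which along $C$ generates $T_C\otimes\omega_M|_C$. Contract it with the Atiyah class of $A'_p$.
\end{itemize}
Put $F=A'_p|_C$. The restrictions of these morphisms to $C$ are $\mathrm{id}_F\otimes\eta$ and the Atiyah class of $F$, so both of these vanish. Now $F$ is a sum of shifts of line bundles and of torsion sheaves $\cO_C/t^m$, where $t$ is a local parameter. The first morphism is nonzero on a line bundle. The second is nonzero on $\cO_C/t^m$, where it is represented by $mt^{m-1}dt$. Hence $F=0$.

So $A'_p$ is supported on finitely many fibers of $\rho$. Its summand supported away from the fiber through $p$ is also a summand of $A_p[-1]$, hence it is zero. The projection onto $\cA'$ has a Fourier--Mukai kernel \cite[Theorem 7.1]{K11}, and we have shown that this kernel is set-theoretically supported on $M\times_YM$. Consequently the projection, extended to $\Dqc(M)$, commutes with the local cohomology functor $\underline\Gamma_{M_y}$ for each closed point $y\in Y$. For $A\in\cA$ and $A'\in\cA'$ this gives
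$$
\RG_y\bigl(Y,\rho_*(A'^\vee\otimes A)\bigr)=\RHom(A',\underline\Gamma_{M_y}A)=0 .
$$
A nonzero bounded coherent complex has nonzero local cohomology at each closed point of its support. So $\rho_*(A'^\vee\otimes A)=0$, and the decomposition is $Y$-linear.
\end{proof}

\section{Concluding remarks and further questions}\label{s-end}

\begin{remark}
For the universal family over $\PP^9$ the locus $D_2$ is connected and contains $D_3$. For a general $\PP^4\subset\PP^9$ we have $D_3=\emptyset$, but the double covering of the curve $D_2$ is a linear section of $\PP^3\times\PP^3$, so it is connected. In both cases $N=0$, and the only nontrivial linear decompositions are $\langle\cC_n,\cC_{n+1}\rangle$. Thus the three-part shape of \eqref{kuz} already fails over a base of dimension $4$, and \eqref{kuz} cannot be obtained by base change from the universal family.
\end{remark}

\begin{remark}
Let $Y=\PP^3$ and let $Q$ be given by a general symmetric $4\times4$ matrix of forms of degree $d$. Then $N=10d^3$ and $\omega_X\cong f^*\cO(2d-4)$. For $d\ge2$, Theorem~\ref{abs} lists all semiorthogonal decompositions for the smooth projective fourfold $M$. In particular, $\Db(M)$ has the Jordan--H\"older property and contains no phantoms. For $d=1$ the sheaf $\cO_M$ is exceptional and generates a subcategory which is not $Y$-linear. So the hypothesis on $\omega_X$ cannot be dropped.
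\end{remark}

We have not treated families which are not flat, that is, points where the quadratic form vanishes identically. At such a point the anticanonical divisor has a three-dimensional fiber, and the proof of Proposition~\ref{key} does not apply. It would be interesting to know whether all factors are standard there as well. Another question is how far the hypothesis on $\omega_X$ in Theorem~\ref{abs} can be weakened.

\end{document}
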